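\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\HN}{\mathcal H_{\le N}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}
\newtheorem*{thmF}{Theorem F}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp Approximation by Riemannian Bergman Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

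\begin{abstract}
Riemannian Bergman metrics are pullbacks of the Euclidean metric by bases of the first eigenspaces of a fixed reference Laplacian. Potash attached to each smooth metric a sequence of them converging to it uniformly. We find the sharp rate of this convergence, compute the second term, which is nonlocal, and show that convergence can fail in $C^1$. We then correct the construction so that it converges in $C^\infty$ faster than any power of the frequency. Finally we show that near any continuous metric, and up to negligible errors, the Bergman metrics of frequency $\mu$ lie between the linear spaces of tensors of frequencies $(2-\epsilon)\mu$ and $(2+\epsilon)\mu$. In particular the H\"older class of a metric can be read off from its distance to the Bergman spaces.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Fix a closed connected Riemannian manifold $(M,g_0)$ of dimension $n$. Write $0=\mu_0^2<\mu_1^2<\cdots$ for the distinct eigenvalues of its Laplacian, and $\HN$ for the real span of the eigenfunctions with eigenvalue at most $\mu_N^2$. When $N$ is large, any basis $\Psi$ of $\HN$ embeds $M$ in Euclidean space. The pullbacks $\Psi^*g_E$ of the Euclidean metric form the \emph{Bergman space} $\B_N$ introduced by Potash \cite{Po}.

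The main theorem of \cite{Po} produces, for every smooth metric $g$, a natural sequence in $\B_N$ with limit $g$ in $C^0$. It gives no rate on a general manifold and no control of derivatives. We determine how well that sequence converges, and we replace it by one that converges smoothly to infinite order. We also determine how well any sequence of Bergman metrics can converge, for metrics that need only be continuous.

\subsection{Context}
Two classical theories suggest what to look for. In K\"ahler geometry, Tian's approximation theorem \cite{Ti} holds in $C^\infty$ and has a full expansion with local coefficients \cite{Ca,Ze1}. Donaldson \cite{Do1} showed how such expansions can be corrected order by order.

In Fourier analysis, the theorems of Jackson and Bernstein characterize H\"older functions by their distance to trigonometric polynomials. The Fej\'er--Riesz theorem writes a nonnegative trigonometric polynomial of degree $2N$ as a sum of squares of polynomials of degree $N$. A Bergman metric is a sum of squares of differentials, so one may hope that $\B_N$ resolves all frequencies below $2\mu_N$. We shall see that it does, on every manifold.

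\subsection{Setup}
Norms, adjoints, integral kernels and the measures $dV$, $d\xi$, $dS$ refer to $g_0$. Let $\Delta\ge0$ be the Laplacian and $P=\sqrt\Delta$. Let $\phi_j$ be a real orthonormal basis with $P\phi_j=\lambda_j\phi_j$, and let $\Pi_\lambda=1_{[0,\lambda]}(P)$. For a real symmetric operator $R$ put
\[
\E_N(R)=\sum_{\lambda_i,\lambda_j\le\mu_N}\langle R\phi_i,\phi_j\rangle\,d\phi_i\otimes d\phi_j .
\]
If $R$ is positive-definite on $\HN$, this is the pullback of $g_E$ by the basis $\sqrt R\phi_j$. Every element of $\B_N$ arises in this way. Write $\diag K$ for the restriction to the diagonal of the kernel of a smoothing operator $K$. For a vector field $X$,
\begin{equation}\label{EN}
\E_N(R)(X,X)=\diag X\Pi_{\mu_N}R\,\Pi_{\mu_N}X^*.
\end{equation}

We call $B$ \emph{admissible} if it is a symmetric classical pseudodifferential operator of order zero that preserves real functions. Its principal and subprincipal symbols are denoted $b$ and $b_{\rm sub}$, with functions identified with half-densities by $dV^{1/2}$. Define
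\[
Tb(x)=\frac1{(n+2)(2\pi)^n}\int_{S^*_xM}b\;\xi\otimes\xi\,dS .
\]
Following \cite{Po}, associate to a metric $g$ the function on $S^*M$
\[
b_g=\frac{n(n+2)(2\pi)^n}{\Vol(S^{n-1})}\,\frac{dV_{g_0}}{dV_g}\,|\xi|_g^{-n-2}.
\]
Then $Tb_g=g$. Indeed, the integral of $\xi\otimes\xi$ over $\{|\xi|_g\le1\}$ against $(dV_{g_0}/dV_g)\,d\xi$ equals $\Vol(S^{n-1})g/(n(n+2))$, and the claim is this identity in $g_0$-polar coordinates.

If $b$ is smooth, even and greater than a constant $\beta>0$, then it is the symbol of an admissible $B\ge\beta$. One takes $B=C^2+\beta$, with $C$ admissible of symbol $\sqrt{b-\beta}$.

Finally, $\V_\lambda$ denotes the span of the eigensections of $\nabla^*\nabla$, acting on real symmetric $2$-tensors, with eigenvalue at most $\lambda^2$. Distances written $\dist$ are taken in $C^0$.

\subsection{Previous Results}
Zelditch \cite{Ze2} showed that $\mu_N^{-n-2}\E_N(I)$ converges to a multiple of $g_0$. Potash \cite[Theorem A]{Po} proved
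\begin{equation}\label{Potash}
\E_N(B)=\mu_N^{n+2}\,Tb+o(\mu_N^{n+2})
\end{equation}
for positive $B$, and obtained the remainder $O(\mu_N^{n+1})$ on the round sphere. His approximation map compresses to $\HN$ a quantization of $b_g$. We know of no later improvement of these statements. The heat kernel and spectral embeddings of \cite{BBG,WZ,Ni} use the eigenfunctions of the metric being approximated, and so address a different problem.

Density by itself can be had more cheaply. Spectral truncation of a Nash embedding \cite{Na} of a smooth metric gives an error $O(\mu_N^{-\infty})$ in $C^\infty$, and we do not claim this as new. That argument gives no quantization map. It also loses a derivative: for $g\in C^s$ with $s>2$ not an integer, the $C^s$ embedding of \cite{Ja} yields only the rate $\mu_N^{1-s}$.

For \emph{traces} of products of the operators $\Pi_\lambda B\Pi_\lambda$, remainder estimates are due to Laptev and Safarov \cite{LS}. Second terms involving the bicharacteristic flow are due to Guillemin and Okikiolu \cite{GO}; see also \cite{LRS}. Theorems A and B below are pointwise counterparts of those results. Pointwise asymptotics with a single projector are classical \cite{Ho1,SV,SZ,CH}. Wyman \cite{Wy} proved that a product of two eigenfunctions of frequency at most $\mu$ is negligible above frequency $(2+\epsilon)\mu$. The easier half of Theorem D is a tensor version of this fact.

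\subsection{Summary of Results}
We begin with the remainder in \eqref{Potash}.

\begin{thmA}
If $B$ is admissible, then for every integer $r\ge0$
\[
\|\mu_N^{-n-2}\E_N(B)-Tb\|_{C^r}=O(\mu_N^{r-1}).
\]
\end{thmA}

By interpolation, Potash's sequence therefore converges in $C^\alpha$ for every $\alpha<1$.

A point $x$ is \emph{non-looping} if the directions in $S^*_xM$ whose geodesics return to $x$ form a null set. For $n\ge2$ all points are non-looping when $g_0$ is generic \cite{SZ}, or has no conjugate points. Let $G^t$ be the geodesic flow on $S^*M$ and $H$ its generator. The operator $|H|=\sqrt{-H^2}$ is given by
\[
|H|b=\frac1{2\pi}\int_\R\frac{2b-b\circ G^t-b\circ G^{-t}}{t^2}\,dt .
\]

\begin{thmB}
If $B$ is admissible then, uniformly on compact sets of non-looping points,
\[
\E_N(B)=\mu_N^{n+2}\,Tb+\frac{\mu_N^{n+1}}{(2\pi)^n}\int_{S^*_xM}\Big(\frac{b_{\rm sub}}{n+1}-\frac{|H|b}2\Big)\,\xi\otimes\xi\,dS+o(\mu_N^{n+1}).
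\]
If all points are non-looping, then $\mu_N^{-n-2}\E_N(B)\to Tb$ in $C^1$.
\end{thmB}

For example, a conformal metric $ug_0$ is quantized by a multiple of the multiplication operator $u$, for which $b_{\rm sub}=0$. Suppose $u$ is not constant and has its maximum at a non-looping point. There $|H|u$ is nonnegative and not identically zero, so the error is exactly of order $\mu_N^{-1}$.

To do better we change the approximation map. Let $\chi(s)=c\,e^{-1/(1-s^2)}$ for $|s|<1$ and $\chi(s)=0$ otherwise, with $c>0$ fixed by $(n+2)\int_0^1\chi(s)^2s^{n+1}ds=1$. Put
\[
h=1/\mu_{N+1},\qquad W=\chi(hP).
\]
Then $W$ is invertible on $\HN$ and vanishes on its orthogonal complement.

\begin{thmC}
Let $g$ be a smooth metric and let $B\ge\beta>0$ be admissible with symbol $b_g$. The operator $\Hilb_N(g)$ defined in \eqref{Hilb} has the form $h^{n+2}W(B+D)W$ with $\|D\|=O(\mu_N^{-1})$. It is positive-definite on $\HN$ for large $N$, and for every $r$
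\[
\|\E_N(\Hilb_N(g))-g\|_{C^r}=O(\mu_N^{-\infty}).
\]
\end{thmC}

The map $R\mapsto h^{n+2}WRW$ is an isometry of the symmetric space of inner products, and it does not depend on $g$. Up to this isometry, $\Hilb_N$ is a small perturbation of Potash's map. It induces the same metric on the space of metrics (Corollary \ref{induced}).

The same construction describes the Bergman spaces themselves. This is our main result.

\begin{thmD}
Let $g$ be a continuous metric and $0<\epsilon\le1$. There is a $C^0$ neighborhood $U$ of $g$ such that, uniformly and in every $C^r$ norm,
\begin{enumerate}
\item[(i)] each element of $U\cap\V_{(2-\epsilon)\mu_N}$ is within $O(\mu_N^{-\infty})$ of $\B_N$;
\item[(ii)] each element of $U\cap\B_N$ is within $O(\mu_N^{-\infty})$ of $\V_{(2+\epsilon)\mu_N}$.
\end{enumerate}
Consequently
\begin{align*}
\dist(g,\B_N)&\le\dist(g,\V_{(2-\epsilon)\mu_N})+O(\mu_N^{-\infty}),\\
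\dist(g,\B_N)&\ge\dist(g,\V_{(2+\epsilon)\mu_N})-O(\mu_N^{-\infty}).
\end{align*}
\end{thmD}

Thus positivity costs nothing, and questions about rates of approximation by $\B_N$ become linear. For instance:

\begin{corE}
Let $s>0$ be a non-integer. A continuous metric $g$ is of class $C^s$ if and only if $\dist(g,\B_N)=O(\mu_N^{-s})$.
\end{corE}

Lastly we show that the range $\alpha<1$ after Theorem A cannot be enlarged, and that Theorem C fails without the modification. Both are already visible for $g=g_0$.

\begin{thmF}
The sequence $\mu_N^{-n-2}\E_N(I)$ does not converge
\begin{enumerate}
\item[(i)] in $C^n$, if $\Delta$ has infinitely many simple eigenvalues;
\item[(ii)] in $C^1$, if $(M,g_0)$ is a non-round oblate spheroid in $\R^3$.
\end{enumerate}
\end{thmF}

The hypothesis of (i) holds for generic $g_0$ when $n\ge2$ \cite{Uh}.

\subsection{Analogy and Motivation}
In the K\"ahler case the spectral projector sits in a spectral gap, and the expansion is local. Here the cutoff passes through the spectrum, which causes both the nonlocal term in Theorem B and the oscillations behind Theorem F. The weight $W$ removes these effects.

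The remaining error is removed by inverting an operator $L_h$ whose kernel is the square of a differentiated spectral kernel. It is an analogue of Donaldson's operator $Q_k$ \cite{Do2,LM}. The idea of inverting a squared kernel to produce sums of squares is taken from work on polynomials on the sphere \cite{Re,FF}. The point here is that $L_h$ is a semiclassical pseudodifferential operator on tensors, elliptic on the whole ball $|\zeta|<2$.

\subsection{Outline}
In \S\ref{windows} we collect estimates for spectral windows, and in \S\ref{asymptotics} we prove Theorems A and B. The operator $L_h$ is studied in \S\ref{Lsection}. It is used in \S\ref{hilbsection} to prove Theorem C, and in \S\ref{best} to prove Theorem D and Corollary E. Theorem F is proved in \S\ref{failure}. No proof relies on \eqref{Potash}.

\section{Spectral Windows}\label{windows}

The arguments of this section are standard \cite{Ho1,SV,SZ}. We include them because we need time-dependent amplitudes and uniformity. Operators are classical, $\sigma$ denotes the principal symbol, $\jb s=(1+s^2)^{1/2}$, and $Y$ is a compact set of non-looping points.

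Let $A(t)$ be a smooth, compactly supported family of pseudodifferential operators of order $a\ge1$. Let $A'$ have order $a'\ge1$, and put $m=n+a+a'$. We use the following facts from \cite{Ho1} and \cite[\S29.1]{Ho2}.
\begin{itemize}
\item The group $e^{itP}$ moves wave front sets along geodesics at unit speed.
\item If $B$ has order zero, then $B_t=e^{itP}Be^{-itP}$ is a smooth family of order zero with symbol $b\circ G^t$.
\item There is $\delta>0$ such that for $|t|<\delta$ the kernel of $A(t)e^{itP}A'^*$ on the diagonal is, modulo a smooth function,
\[
(2\pi)^{-n}\int_{T^*_xM}e^{it|\xi|}q(t,x,\xi)\,d\xi .
\]
Here $q$ is classical of order $a+a'$, with leading term $\sigma(A(0))\overline{\sigma(A')}$ at $t=0$. The estimates are uniform over bounded families.
\end{itemize}
Define
\begin{align*}
I(\lambda,x)&=\diag\frac1{2\pi}\int A(t)e^{it(P-\lambda)}A'^*\,dt,\\
\gamma_0(x)&=(2\pi)^{-n}\int_{S^*_xM}\sigma(A(0))\overline{\sigma(A')}\,dS .
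\end{align*}
Fix an even Schwartz function $\rho\ge0$, positive on $[-1,1]$, with $\int\rho=1$ and $\hat\rho$ supported in $(-\delta,\delta)$.

\begin{lem}\label{wave}
\textup{(i)} Suppose $A(t)$ is supported in $|t|<\delta$. Then, uniformly on $M$,
\[
I=\gamma_0\lambda^{m-1}+\gamma_1\lambda^{m-2}+O(\lambda^{m-3})\qquad(\lambda\to\infty)
\]
with $\gamma_1$ smooth, and $I=O(|\lambda|^{-\infty})$ as $\lambda\to-\infty$.

\textup{(ii)} For any compactly supported family, $I=\gamma_0\lambda^{m-1}+o(\lambda^{m-1})$ uniformly on $Y$.
\end{lem}

\begin{proof}
(i) In polar coordinates, and modulo $O(|\lambda|^{-\infty})$,
\[
I=(2\pi)^{-n-1}\int_0^\infty\!\!\int e^{it(s-\lambda)}\tilde q(t,x,s)\,dt\,ds,
\]
where $\tilde q$ is a classical symbol of order $m-1$ in $s$, compactly supported in $t$. The inner integral decreases rapidly in $s-\lambda$. Taylor expansion of $\tilde q$ at $s=\lambda$ and Fourier inversion give (i).

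Before proving (ii), apply (i) to $\hat\rho(t)A$ with $A'=A$. This bounds the sum of $|A\phi_j(x)|^2$ over a window of unit length. Summing over windows, we get for $K>n+2a$ and $\lambda\ge1$
\begin{equation}\label{cluster}
\sum_j\frac{|A\phi_j(x)|^2}{\jb{\lambda_j-\lambda}^{K}}\le C\lambda^{n-1+2a}\int_{S^*_xM}|\sigma(A)|^2dS+C_A^2\,\lambda^{n-2+2a}.
\end{equation}
Here $C$ does not depend on $A$, and $C_A$ is bounded by a seminorm of $A$.

(ii) By (i) and a partition of unity in $t$, we may assume that $A(t)$ is supported in a set $\delta/2\le|t|\le t_1$. We must then show $I=o(\lambda^{m-1})$.

Fix $x_0\in Y$ and $\eta>0$. The directions at $x_0$ that return to $x_0$ at one of these times form a compact null set. Choose $\Gamma$ of order zero, microlocally equal to the identity near that set, with $\int_{S^*_{x}M}|\sigma(\Gamma)|^2dS<\eta^2$ at $x=x_0$. By compactness there is a neighborhood $O$ of $x_0$ where this inequality persists, and such that no geodesic starting in $\operatorname{WF}(I-\Gamma)\cap S^*O$ meets $O$ at those times. So $A(t)e^{itP}(I-\Gamma)A'^*$ has a smooth kernel on $\R\times O\times O$. It contributes $O(\lambda^{-\infty})$ near $x_0$.

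Now write $A(t)=\hat f(t)\int e^{-its}\tilde A(s)\,ds$, where $\hat f\in C_c^\infty$ and $\tilde A(s)$ decreases rapidly in every seminorm. The remaining contribution to $I$ is
\[
\int\sum_jf(\lambda_j-\lambda-s)\,\tilde A(s)\phi_j(x)\,\overline{A'\Gamma^*\phi_j(x)}\,ds .
\]
We have $|f(\lambda_j-\lambda-s)|\le C\jb s^K\jb{\lambda_j-\lambda}^{-K}$. Hence Cauchy--Schwarz and \eqref{cluster} bound this by $(C\eta+o(1))\lambda^{m-1}$ on $O$, with $C$ independent of $\Gamma$. Cover $Y$ by finitely many such neighborhoods and let $\eta\to0$.
\end{proof}

For $\tau\ge1$, apply (ii) to $\hat\rho(t/\tau)A$ with $A'=A$. It shows that on $Y$ a window of length $1/\tau$ near $\lambda$ contributes at most $(C/\tau+o(1))\lambda^{n-1+2a}$. Sum over such windows, using \eqref{cluster} for dominated convergence. For large $K$ this gives
\begin{equation}\label{narrow}
\sum_j\frac{|A\phi_j(x)|^2}{\jb{\tau(\lambda_j-\lambda)}^{K}}\le\Big(\frac C\tau+o(1)\Big)\lambda^{n-1+2a}\qquad\text{on }Y,
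\end{equation}
with $C$ independent of $\tau$. Here and below $o(1)$ refers to $\lambda\to\infty$ with $\tau$ fixed.

Let $\theta=1_{(-\infty,0]}$ and $\theta_\tau(s)=\int_{\tau s}^\infty\rho$. Then $\Pi_\lambda=\theta(P-\lambda)$, and for all $K$
\begin{equation}\label{step}
|\theta(s)-\theta_\tau(s)|\le C_K\jb{\tau s}^{-K}.
\end{equation}

\begin{lem}\label{weyl}
Let $A,A'$ have orders $a,a'\ge1$, and let $F(\lambda)=\diag A\Pi_\lambda A'^*$. Then $F=c_0\lambda^m+O(\lambda^{m-1})$ uniformly on $M$, where
\[
c_0=\frac1{m(2\pi)^n}\int_{S^*_xM}\sigma(A)\overline{\sigma(A')}\,dS.
\]
There is a smooth $c_1$ such that $F=c_0\lambda^m+c_1\lambda^{m-1}+o(\lambda^{m-1})$ uniformly on $Y$.
\end{lem}

\begin{proof}
Let $F_\tau=\diag A\theta_\tau(P-\lambda)A'^*$. Lemma \ref{wave}(i) applies to $\partial_\lambda F_1$. Since $m\ge3$, integration gives $F_1=c_0\lambda^m+c_1\lambda^{m-1}+O(\lambda^{m-2})$. By \eqref{step}, Cauchy--Schwarz and \eqref{cluster}, we have $F-F_1=O(\lambda^{m-1})$.

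On $Y$, \eqref{narrow} gives $|F-F_\tau|\le(C/\tau+o(1))\lambda^{m-1}$. The function $\theta_\tau-\theta_1$ is odd and has Fourier transform in $C_c^\infty$. So $F_\tau-F_1=o(\lambda^{m-1})$ by Lemma \ref{wave}(ii). Let $\tau\to\infty$.
\end{proof}

\section{Bergman Asymptotics}\label{asymptotics}

Let $B$ be admissible. Let $Q,Q'$ be real differential operators of orders $a,a'\ge1$, and again put $m=n+a+a'$.

As in \cite{Po,LS}, we use the commutator argument of Widom and Guillemin, here applied to whole windows $\pi_j=1_{[j,j+1)}(P)$. If $S=\pi_jS\pi_k$, then
\[
[P,S]=(j-k)S+(P-j-\tfrac12)S-S(P-k-\tfrac12),
\]
so $\|[P,S]\|\ge(|j-k|-1)\|S\|$. All iterated commutators of $B$ with $P$ have order zero and are bounded. Hence $\|\pi_jB\pi_k\|\le C_K\jb{j-k}^{-K}$ for every $K$.

Put $|f|_{Q,j}^2=\sum_{\lambda_i\in[j,j+1)}f(\lambda_i)^2|Q\phi_i(x)|^2$. Let $f,f'$ be bounded real functions, one of which decreases rapidly at $+\infty$. Then
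\begin{equation}\label{bilinear}
|\diag Qf(P)Bf'(P)Q'^*|\le C_K\sum_{j,k\ge0}\jb{j-k}^{-K}|f|_{Q,j}|f'|_{Q',k}.
\end{equation}
Moreover $|1|_{Q,j}\le C\jb j^{(n-1)/2+a}$ by \eqref{cluster}.

\begin{lem}\label{two}
Uniformly for $0\le\lambda\le\lambda'$ and $x\in M$,
\[
\diag Q\Pi_\lambda B\Pi_{\lambda'}Q'^*=\frac{\lambda^m}{m(2\pi)^n}\int_{S^*_xM}b\,\sigma(Q)\overline{\sigma(Q')}\,dS+O(\jb\lambda^{m-1}).
\]
\end{lem}

\begin{proof}
With $I$ in place of $\Pi_{\lambda'}$, this is Lemma \ref{weyl} for $A=Q$ and $A'=Q'B$. In \eqref{bilinear} for $Q\Pi_\lambda B(I-\Pi_{\lambda'})Q'^*$, only terms with $j\le\lambda$ and $k>\lambda-1$ occur. For large $K$ their sum is at most
\[
C\sum_{j\le\lambda}\jb j^{m-1}\jb{\lambda-j}^{-2}=O(\jb\lambda^{m-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
The case $r=0$ is \eqref{EN} and Lemma \ref{two} with $Q=Q'=X$.

Let $r\ge1$ and let $Z_1,\dots,Z_r$ be vector fields. By Leibniz's rule, $Z_1\cdots Z_r(\E_N(B)(X,X))$ is a sum of terms as in Lemma \ref{two} with $a+a'=r+2$. So it equals $c\,\mu_N^{n+2+r}+O(\mu_N^{n+1+r})$ for some smooth function $c$. Its integral against a test function is $O(\mu_N^{n+2})$, by integration by parts and the case $r=0$. Hence $c=0$. Thus $\|\E_N(B)\|_{C^r}=O(\mu_N^{n+1+r})$, and the same bound holds for $\mu_N^{n+2}Tb$.
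\end{proof}

The second term comes from the identity
\begin{equation}\label{identity}
\Pi_\lambda B\Pi_\lambda=\tfrac12(\Pi_\lambda B+B\Pi_\lambda)-\tfrac12[\Pi_\lambda,[\Pi_\lambda,B]].
\end{equation}

\begin{lem}\label{double}
Uniformly on $Y$,
\[
\diag Q[\Pi_\lambda,[\Pi_\lambda,B]]Q'^*=\frac{\lambda^{m-1}}{(2\pi)^n}\int_{S^*_xM}(|H|b)\,\sigma(Q)\overline{\sigma(Q')}\,dS+o(\lambda^{m-1}).
\]
\end{lem}

\begin{proof}
Write $\Pi_\lambda=\Theta+f_0(P)$ with $\Theta=\theta_\tau(P-\lambda)$. Then
\[
[\Pi_\lambda,[\Pi_\lambda,B]]-[\Theta,[\Theta,B]]=[f_0(P),[\Pi_\lambda,B]]+[\Theta,[f_0(P),B]].
\]
The right side consists of eight terms $\pm f(P)Bf'(P)$. In each, one of $|f|,|f'|$ is at most $|f_0|$ and the other is at most $1$. Say $|f|\le|f_0|$. By \eqref{bilinear} and Cauchy--Schwarz, such a term contributes at most
\begin{multline*}
C\sum_j|f_0|_{Q,j}\jb j^{\frac{n-1}2+a'}\\
\le C\lambda^{\frac{n-1}2+a'}\Big(\sum_i\jb{\lambda_i-\lambda}^Kf_0(\lambda_i)^2|Q\phi_i(x)|^2\Big)^{1/2}.
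\end{multline*}
By \eqref{step} and \eqref{narrow} this is at most $(C\tau^{-1/2}+o(1))\lambda^{m-1}$, with $C$ independent of $\tau$.

It remains to treat $\Theta$. From
\[
\theta_\tau(s)-\theta_\tau(s')=-\frac1{2\pi}\int\hat\rho(t/\tau)\frac{e^{its}-e^{its'}}{it}\,dt
\]
and $[e^{itP},B]=(B_t-B)e^{itP}$ we obtain
\[
[\Theta,B]=-\frac1{2\pi}\int\hat\rho(t/\tau)\frac{B_t-B}{it}\,e^{it(P-\lambda)}dt .
\]
Commuting once more gives $[\Theta,[\Theta,B]]=\frac1{2\pi}\int A(t)e^{it(P-\lambda)}dt$, where
\[
A(t)=-\frac1{2\pi}\int\hat\rho\Big(\frac s\tau\Big)\hat\rho\Big(\frac{t-s}\tau\Big)\frac{B_t-B_s-B_{t-s}+B}{s(t-s)}\,ds .
\]
The quotient equals $\int_0^1\!\int_0^1\ddot B_{us+v(t-s)}\,du\,dv$. So $A(t)$ is a smooth, compactly supported family of order zero, and
\[
\sigma(A(0))=\frac1{2\pi}\int\hat\rho(s/\tau)^2\,\frac{2b-b\circ G^s-b\circ G^{-s}}{s^2}\,ds .
\]
The fraction is $O(\min(1,s^{-2}))$, so this tends uniformly to $|H|b$ as $\tau\to\infty$. Apply Lemma \ref{wave}(ii) to $QA(t)$ and $Q'$, and then let $\tau\to\infty$.
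\end{proof}

\begin{proof}[Proof of Theorem B]
By \eqref{identity} and Lemmas \ref{weyl} and \ref{double}, each $\diag Q\Pi_\lambda B\Pi_\lambda Q'^*$ has a two-term expansion on $Y$ with continuous coefficients. For $Q=Q'=X$, Lemma \ref{double} supplies the term in $|H|b$. What is left is the real function
\[
F(\lambda)=\diag XB\Pi_\lambda X^*=Tb(X,X)\lambda^{n+2}+c_1\lambda^{n+1}+o(\lambda^{n+1}),
\]
and we must find $c_1$ at $x\in Y$.

Take $0\le f\in C_c^\infty((0,\infty))$, not identically zero, and let $h\to0$. Integration by parts shows that the coefficient of $h^{-n-1}$ in
\[
\diag XBf(hP)X^*=\int f(h\lambda)\,dF(\lambda)
\]
is $(n+1)c_1\int f(s)s^nds$.

We compute the left side in the semiclassical Weyl calculus. Use coordinates with $dV=dx$, and take $X$ with constant coefficients near $x$. Modulo $O(h^2)$, the operator $f(hP)$ has Weyl symbol $f(|\xi|)$ \cite[Ch.~8]{DS}, and on its support $B$ has Weyl symbol $b+hb_{\rm sub}$. These symbols are real, as is $\xi(X)$. The first-order terms in the composition formula are therefore imaginary. So the real part of the Weyl symbol of $h^2XBf(hP)X^*$ is
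\[
\xi(X)^2(b+hb_{\rm sub})f(|\xi|)+O(h^2).
\]
The kernel on the diagonal is real, and it equals $(2\pi h)^{-n}$ times the $\xi$-integral of the symbol. As $b_{\rm sub}$ is homogeneous of degree $-1$, we find
\[
(n+1)c_1=(2\pi)^{-n}\int_{S^*_xM}b_{\rm sub}\,\xi(X)^2dS .
\]
This proves the expansion.

If $Y=M$, the two-term expansions with $a+a'=3$ give
\[
Z(\E_N(B)(X,X))=e_0\mu_N^{n+3}+e_1\mu_N^{n+2}+o(\mu_N^{n+2})
\]
uniformly, and $e_0=0$ by Theorem A. So the first derivatives of $\mu_N^{-n-2}\E_N(B)$ converge uniformly.
\end{proof}

\section{The operator $L_h$}\label{Lsection}

Let $\Psi_h$ be the class of semiclassical pseudodifferential operators of order $-\infty$ between vector bundles. Their kernels are $O(h^\infty)$ in $C^\infty$ away from the diagonal. In charts they have the form
\begin{equation}\label{kernel}
h^{-n}\omega_h\big(x,(x-y)/h\big),
\end{equation}
where $\omega_h(x,z)$ and its $x$-derivatives are bounded in the Schwartz class of $z$. The full symbol is the Fourier transform of $\omega_h$ in $z$. An operator is \emph{negligible} if its kernel is $O(h^\infty)$ in $C^\infty(M\times M)$. From \eqref{kernel}, every $A\in\Psi_h$ satisfies
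\begin{equation}\label{mapping}
\|Ak\|_{C^r}\le C_rh^{-r}\|k\|_{C^0},\qquad\|A(x,\cdot)\|_{L^2}\le Ch^{-n/2}.
\end{equation}
We use three standard facts; see \cite[Ch.~8]{DS}, \cite[Ch.~14]{Zw} and \cite[App.~E]{DZ}.
\begin{enumerate}
\item[(S1)] For even $f\in C_c^\infty(\R)$, the operators $f(hP)$ and $f(h\sqrt{\nabla^*\nabla})$ lie in $\Psi_h$ and have principal symbol $f(|\xi|)$. On open sets where $f(|\xi|)$ is constant, the full symbol equals that constant modulo $O(h^\infty)$.
\item[(S2)] $\Psi_h$ is closed under adjoints and products, and under composition with $h$ times a first order differential operator. If $A\in\Psi_h$ is scalar and $Z$ is a vector field, then $[Z,A]\in\Psi_h$.
\item[(S3)] Let $L,S\in\Psi_h$. Suppose that $S$ has compact microsupport, on which the principal symbol of $L$ is invertible. Then $LL^\sharp-S$ is negligible for some $L^\sharp\in\Psi_h$.
\end{enumerate}

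For a continuous symmetric $2$-tensor $k$, define a symmetric operator $D_k$ on $\HN$ by
\[
\langle D_kf,f'\rangle=h^2\int_Mk(\nabla f,\nabla f')\,dV .
\]
Since $h\mu_N<1$, we have $\|D_k\|\le\|k\|_{C^0}$. Put
\[
L_hk=h^{n+2}\E_N(WD_kW).
\]

\begin{prop}\label{elliptic}
The operator $L_h$ belongs to $\Psi_h$. Its principal symbol $\ell(x,\zeta)$ is positive-definite for $|\zeta|<2$.
\end{prop}

\begin{proof}
Let $w(x,y)=h^2d_xd_yW(x,y)$, regarded as a map $T_y^*M\to T_x^*M$. This is the kernel of $h^2dWd^*\in\Psi_h$, whose principal symbol is $\chi(|\xi|)\,\xi\otimes\xi$. By \eqref{EN},
\[
L_hk(x)=h^n\int_Mw(x,y)\,k(y)\,w(x,y)^{\mathsf T}\,dV(y),
\]
and this formula defines $L_h$ for all small $h$. If $w$ is written as in \eqref{kernel} with profile $\omega_h$, then the kernel of $L_h$ has the same form with profile $\omega_h\otimes\omega_h$. So $L_h\in\Psi_h$.

The Fourier transform turns this product into a convolution. Writing $\eta=\zeta-\xi$, we get
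\[
\ell(x,\zeta)k=(2\pi)^{-n}\int_{T^*_xM}\chi(|\xi|)\chi(|\eta|)\,k(\xi,\eta)\;\xi\otimes\eta\,d\xi .
\]
This is a real symmetric endomorphism of the symmetric tensors at $x$, and
\[
\langle\ell k,k\rangle=(2\pi)^{-n}\int_{T^*_xM}\chi(|\xi|)\chi(|\eta|)\,k(\xi,\eta)^2\,d\xi .
\]
For $|\zeta|<2$ the weight is positive near $\xi=\zeta/2$. So if the integral vanishes, the polynomial $\xi\mapsto k(\xi,\zeta-\xi)$ vanishes identically. Its quadratic part is $-k(\xi,\xi)$, and hence $k=0$.
\end{proof}

Fix $0<\epsilon\le1$ and an even $\psi\in C_c^\infty((-2,2))$ with $\psi(s)=1$ for $|s|\le2-\epsilon$. Let $S_h=\psi(h\sqrt{\nabla^*\nabla})$. By Proposition \ref{elliptic} and (S3) there is $L_h^\sharp\in\Psi_h$ such that
\begin{equation}\label{parametrix}
L_hL_h^\sharp-S_h\quad\text{is negligible.}
\end{equation}
Taking the real part of its kernel, we may assume that $L_h^\sharp$ is real. It does not depend on the metric to be approximated.

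By the spectral theorem and Sobolev embedding,
\begin{equation}\label{tail}
(I-S_h)k=O(h^\infty)\ \text{ in }C^\infty,\quad\text{uniformly for $k$ bounded in }C^\infty.
\end{equation}

\section{The Corrected Hilb Map}\label{hilbsection}

For admissible $B$ put $e_h(B)=h^{n+2}\E_N(WBW)$.

\begin{lem}\label{smooth}
The tensors $e_h(B)$ are bounded in every $C^r$, and $\|e_h(B)-Tb\|_{C^0}=O(h)$.
\end{lem}

\begin{proof}
The function $e_h(B)(X,X)$ has the form $h^n\diag A_1B'A_2$, with $A_1,A_2\in\Psi_h$ and $B'$ a fixed operator of order zero. Any such function is uniformly bounded, by \eqref{mapping} and the $L^2$ boundedness of $B'$. For a vector field $Z$ and a smoothing operator $K$,
\[
Z\diag K=\diag[Z,K]-(\operatorname{div}Z)\diag K .
\]
By (S2), and because $[Z,B']$ has order zero, a derivative of a function of this form is a sum of functions of this form. This proves the first claim.

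Next, $W=-\int_0^1\chi'(s)\Pi_{s/h}\,ds$. Lemma \ref{two} and the symmetry of $B$ give
\[
e_h(B)=Tb\int_0^1\!\!\int_0^1\chi'(s)\chi'(t)\min(s,t)^{n+2}\,ds\,dt+O(h).
\]
The double integral equals $(n+2)\int_0^1\chi(s)^2s^{n+1}ds=1$.
\end{proof}

For a continuous symmetric $2$-tensor $p$ define
\[
R_N(B,p)=h^{n+2}\,W(B+D_k)W,\qquad k=L_h^\sharp\big(p-e_h(B)\big).
\]

\begin{prop}\label{key}
There is $\eta_0>0$, depending only on $g_0$ and $L_h^\sharp$, with the following property. Let $B\ge\beta>0$ be admissible. For $N\ge N_0(B,\beta)$ and all $p$ with $\|p-Tb\|_{C^0}\le\eta_0\beta$, the operator $R_N(B,p)$ is positive-definite on $\HN$, and
\[
\E_N(R_N(B,p))=S_hp+O(h^\infty)
\]
in every $C^r$, uniformly in $p$.
\end{prop}

\begin{proof}
Let $C_0$ bound $L^\sharp_h$ on $C^0$, as in \eqref{mapping}, and put $\eta_0=1/(2C_0)$. By Lemma \ref{smooth},
\begin{equation}\label{Dbound}
\|D_k\|\le\|k\|_{C^0}\le C_0\|p-Tb\|_{C^0}+O(h).
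\end{equation}
This is less than $\beta$ for large $N$. Since $W$ is invertible on $\HN$, positivity follows. By \eqref{parametrix},
\[
\E_N(R_N(B,p))=e_h(B)+L_hk=S_hp+(I-S_h)e_h(B)+O(h^\infty).
\]
The middle term on the right is $O(h^\infty)$ by Lemma \ref{smooth} and \eqref{tail}.
\end{proof}

Given a smooth metric $g$ and a quantization $B\ge\beta>0$ of $b_g$, we define
\begin{equation}\label{Hilb}
\Hilb_N(g)=R_N(B,g).
\end{equation}

\begin{proof}[Proof of Theorem C]
Take $p=g=Tb$ in Proposition \ref{key}. Then \eqref{Dbound} gives $\|D_k\|=O(h)$, and \eqref{tail} gives $S_hg=g+O(h^\infty)$ in $C^\infty$.
\end{proof}

In the symmetric space of inner products, a tangent vector $\dot R$ at $R$ has squared length $\Tr(R^{-1}\dot R)^2$. The metric on the space of metrics in \cite{Po} is the limit of $\mu_N^{-n}$ times this quantity, for $R=\Pi_{\mu_N}B\Pi_{\mu_N}$.

\begin{cor}\label{induced}
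Let $g$ and its quantization $B$ depend smoothly on a parameter. The squared lengths of the derivatives of $\Hilb_N(g)$ and of $\Pi_{\mu_N}B\Pi_{\mu_N}$ differ by $O(\mu_N^{n-1})$. So the two maps induce the same limiting metric.
\end{cor}

\begin{proof}
Length is invariant under $R\mapsto h^{n+2}WRW$. So we need only compare the pairs $(B+D_k,\dot B+D_{\dot k})$ and $(B,\dot B)$, compressed to $\HN$. Since $T\dot b=\dot g$, Lemma \ref{smooth} shows that $\dot k=L_h^\sharp(\dot g-e_h(\dot B))$ is $O(h)$ in $C^0$, as is $k$. Because $B\ge\beta$, the two traces differ by $O(h\dim\HN)=O(\mu_N^{n-1})$.
\end{proof}

\section{Best Approximation}\label{best}

We first show that Bergman metrics contain essentially no frequencies above $2\mu_N$; compare \cite{Wy}. Let $\psi_1$ be even, smooth, equal to $1$ for $|s|\le2+\epsilon/2$, and supported in $|s|\le2+\epsilon$. Put $S'=\psi_1(\sqrt{\nabla^*\nabla}/\mu_N)$. Its range lies in $\V_{(2+\epsilon)\mu_N}$.

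\begin{lem}\label{high}
For all $r,K$ and all $\gamma\in\B_N$,
\[
\|(I-S')\gamma\|_{C^r}\le C_{r,K}\,\mu_N^{-K}\|\gamma\|_{C^0}.
\]
\end{lem}

\begin{proof}
Write $\gamma=\sum df_i\otimes df_i$, with $f_i\in\HN$ of mean zero. Then
\[
\sum\|f_i\|_{L^2}^2\le\mu_1^{-2}\int_M\Tr_{g_0}\gamma\,dV\le C\|\gamma\|_{C^0}.
\]
So it suffices to show that $(I-S')(df\otimes df)=O(\mu_N^{-\infty})$ in $C^\infty$, uniformly over unit vectors $f\in\HN$.

In this proof the semiclassical parameter is $\hbar=1/\mu_N$. Choose $\eta>0$ with $2(1+\eta)^3<2+\epsilon/2$. Take a partition of unity $\sum u_\alpha^2=1$ subordinate to charts in which the Euclidean and $g_0$ lengths of covectors agree within a factor $1+\eta$. We have $f=\chi_1(\hbar P)f$, where $\chi_1$ is an even cutoff equal to $1$ on $[-1,1]$ and supported in $|s|<1+\eta$.

By (S1), the semiclassical Fourier transform of $u_\alpha df$ is $O(\hbar^\infty\jb\xi^{-\infty})$ outside the Euclidean ball of radius $(1+\eta)^2$. It is polynomially bounded in $1/\hbar$ inside that ball. By convolution the same holds for $u_\alpha^2\,df\otimes df$, with the ball of radius $2(1+\eta)^2$. On a neighborhood of this ball $|\xi|_{g_0}<2+\epsilon/2$, so the full symbol of $I-S'$ is $O(\hbar^\infty)$ there. The claim follows on summing over $\alpha$.
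\end{proof}

\begin{proof}[Proof of Theorem D]
Let $\beta=\frac14\min b_g$. Choose a smooth metric $g_1$ with $\|g_1-g\|_{C^0}\le\eta_0\beta/2$ and $b_{g_1}\ge2\beta$. Let $B\ge\beta$ be admissible with symbol $b_{g_1}$, so that $Tb=g_1$. Let $U$ be the open ball of radius $\eta_0\beta/2$ about $g$.

Suppose $p\in U\cap\V_{(2-\epsilon)\mu_N}$. Then $S_hp=p$, because $h\mu_N<1$. By Proposition \ref{key}, the tensor $\E_N(R_N(B,p))$ lies in $\B_N$ and equals $p+O(\mu_N^{-\infty})$. This is (i). Statement (ii) is Lemma \ref{high}.

The union of the $\V_\lambda$ is dense in $C^0$. So for large $N$, a best approximation to $g$ from $\V_{(2-\epsilon)\mu_N}$ lies in $U$, and (i) gives the upper bound for $\dist(g,\B_N)$. In particular this distance tends to zero. For large $N$ it may therefore be computed within $U\cap\B_N$, and (ii) gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary E]
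Weyl's law gives $\mu_{N+1}/\mu_N\to1$. So by Theorem D with $\epsilon=1$, the condition $\dist(g,\B_N)=O(\mu_N^{-s})$ is equivalent to $\dist(g,\V_\lambda)=O(\lambda^{-s})$. The latter characterizes $C^s$ by the classical argument of Jackson and Bernstein, which we recall.

Fix an integer $l>s/2$. We can write $\psi(t/2)-\psi(t)=t^{2l}\tilde\psi(t)$, with $\tilde\psi\in C_c^\infty$ even. So (S1) and \eqref{mapping} give $\|(S_{h/2}-S_h)k\|_{C^0}\le Ch^{2l}\|k\|_{C^{2l}}$. Summing dyadically gives the same bound for $(I-S_h)k$. If $g\in C^s$, mollification writes $g=k+k'$ with $\|k\|_{C^{2l}}\le Ch^{s-2l}$ and $\|k'\|_{C^0}\le Ch^s$. Hence $\|g-S_hg\|_{C^0}=O(h^s)$, and $S_hg\in\V_{2/h}$.

Conversely, suppose $p_j\in\V_{2^j}$ and $\|g-p_j\|_{C^0}=O(2^{-js})$. The difference $q_j=p_{j+1}-p_j$ is fixed by $S_{2^{-j-1}}$. So \eqref{mapping} gives $\|q_j\|_{C^r}=O(2^{j(r-s)})$ for every integer $r\ge0$. As $s$ is not an integer, it follows that $g=p_0+\sum q_j$ is in $C^s$.
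\end{proof}

\section{Failure of Smooth Convergence}\label{failure}

Let $J_N=\sum_{\lambda_j=\mu_N}d\phi_j\otimes d\phi_j=\E_N(I)-\E_{N-1}(I)$. Since $\mu_N/\mu_{N-1}\to1$, convergence of $\mu_N^{-n-2}\E_N(I)$ in $C^r$ would imply
\begin{equation}\label{jump}
\|J_N\|_{C^r}=o(\mu_N^{n+2}).
\end{equation}

\begin{proof}[Proof of Theorem F(i)]
Assume \eqref{jump} with $r=n$. Let $\mu=\mu_N$ run through simple eigenvalues, so that $J_N=d\phi\otimes d\phi$. Let $\Lambda=\max|d\phi|$ be attained at $x_N$. Then $\Lambda^2\ge\mu^2/\Vol(M)$. Put
\[
u_N(y)=\mu\Lambda^{-1}\phi(\exp_{x_N}(y/\mu)),\qquad y\in\R^n .
\]
By domain monotonicity, $\phi$ has a zero within distance $C/\mu$ of $x_N$. So the $u_N$ are locally bounded. By elliptic regularity a subsequence converges in $C^\infty_{\rm loc}$ to a solution of $-\sum\partial_i^2u=u$ with $|du|\le|du(0)|=1$.

The derivatives of order $n$ of $du_N\otimes du_N$ are locally $O(\Lambda^{-2}\mu^{-n}\|J_N\|_{C^n})=o(1)$. So $du\otimes du$ is a bounded polynomial, and hence constant. Then $du$ is a nonzero constant. This forces $u=-\sum\partial_i^2u=0$, a contradiction.
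\end{proof}

\begin{proof}[Proof of Theorem F(ii)]
Write $g_0=ds^2+a(s)^2d\alpha^2$ for $0\le s\le s_0$, and let $o$ be the pole $s=0$. The curvature $\kappa=-a''/a$ is symmetric about the equator and increases strictly from $o$ to the equator. Since $(a'^2-aa'')'=a^2\kappa'$, the function
\[
V=\frac{a'^2-aa''-1}{a^2}=\frac1{a^2}\int_0^sa^2\kappa'
\]
is bounded, and positive away from the poles.

Let $\nu_1<\nu_2<\cdots$ be the eigenvalues of $\Delta$ on functions $v(s)\cos\alpha$, and let $\tilde\nu_k$ be those of $\Delta+V$. By the min-max principle,
\[
\nu_k<\tilde\nu_k\le\nu_k+\sup V .
\]
The substitution $v\mapsto\sqrt a\,v$ turns $\Delta$ on this sector into the Friedrichs extension of $-\partial_s^2+q$, where
\[
q=\tfrac34\big(s^{-2}+(s_0-s)^{-2}\big)+O(1).
\]
The same is true on the round sphere with meridian length $s_0$. Comparing the two gives $\nu_k=(\pi/s_0)^2k(k+1)+O(1)$. Therefore $\nu_k<\tilde\nu_k<\nu_{k+1}$ for large $k$.

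Let $\phi(s)$ be a nonconstant rotation-invariant eigenfunction with eigenvalue $\mu_N^2$. Differentiating its equation shows that $\phi'(s)\cos\alpha$ is an eigenfunction of $\Delta+V$ with the same eigenvalue. So $\mu_N^2$ is one of the $\tilde\nu_k$, and if it is large it is none of the $\nu_k$. Only the sectors $\cos\alpha$ and $\sin\alpha$ contain functions with nonzero differential at $o$. Hence $J_N(o)=0$.

The rotation-invariant eigenvalues are simple in their sector, so only $O(\lambda)$ of these eigenfunctions have frequency at most $\lambda$. All other sectors vanish at $o$. The local Weyl law \cite{Ho1} states that $\sum_{\lambda_j\le\lambda}\phi_j(o)^2\sim\lambda^2/4\pi$. Thus, for some $c>0$, infinitely many normalized invariant eigenfunctions satisfy $\phi(o)^2\ge c\mu_N$.

By their differential equation, the functions $\phi(s/\mu_N)/\phi(o)$ converge in $C^1_{\rm loc}$ to the Bessel function of order zero, whose derivative at $s=1$ is nonzero. So $\Tr J_N\ge|d\phi|^2\ge c'\mu_N^3$ at distance $1/\mu_N$ from $o$. Since $J_N(o)=0$, we get $\|J_N\|_{C^1}\ge c''\mu_N^4$ for infinitely many $N$. This contradicts \eqref{jump}.
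\end{proof}

\end{document}
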